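\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Generalized coercivity without compactness]
{Stochastic PDEs with Generalized Coercivity:\\ A Short Proof of Well-posedness without Compactness}
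\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hong, Li and Liu on global well-posedness and the Feller property for stochastic PDEs with fully locally monotone coefficients and generalized coercivity. It rests on one observation: on balls of the state space, coercivity and growth turn the two-sided local monotonicity condition into a one-sided one. After a cut-off, Minty's argument then constructs the solution on the given probability space. Tightness, Skorokhod representations, pseudo-monotone operators and the Yamada--Watanabe theorem are not used. The compact embedding and two continuity assumptions on the noise turn out to be unnecessary. We also recover the finite-time extinction theorem with the same constant.

\medskip
\noindent\textbf{Keywords}: Stochastic PDEs; Generalized coercivity; Local monotonicity; Feller property; Finite-time extinction.

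\noindent\textbf{Mathematics Subject Classification (2020)}: 60H15, 35R60
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the variational approach to stochastic partial differential equations (SPDEs), which Pardoux \cite{Par} and Krylov and Rozovskii \cite{KR} built on Minty's monotonicity method \cite{Mi}.

Let $\HH$ be a separable Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. Let $\V$ be a reflexive Banach space with norm $\|\cdot\|$, densely embedded in $\HH$, with $|u|\le\kappa\|u\|$. In the Gelfand triple
$$\V\subset\HH\subset\V^*$$
we write $\la\cdot,\cdot\ra$ for the pairing and $\|\cdot\|_*$ for the norm of $\V^*$. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, defined on a stochastic basis $(\Omega,\F,(\F_t),\PP)$ with the usual conditions. The Hilbert--Schmidt norm on $L_2(U,\HH)$ is denoted by $\|\cdot\|_2$. We study
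\begin{equation}\label{spde}
dX_t=\A(t,X_t)\,dt+\B(t,X_t)\,dW_t,\qquad X_0=x\in\HH,
\end{equation}
where $\A:[0,T]\times\V\to\V^*$ and $\B:[0,T]\times\V\to L_2(U,\HH)$ are measurable. The drift is only required to satisfy the generalized coercivity condition of Liu and R\"ockner \cite{LR13},
\begin{equation}\label{gc}
2\la\A(t,u),u\ra+\delta\|u\|^\alpha\le g(|u|^2)+C.
\end{equation}
Here $g$ may grow superlinearly, so solutions of the deterministic equation may blow up.

\subsection{Well-posedness}
Put
$$D(t,u,v):=2\la\A(t,u)-\A(t,v),u-v\ra+\|\B(t,u)-\B(t,v)\|_2^2 .$$
Under classical coercivity, Liu and R\"ockner \cite{LR10} solved \eqref{spde} assuming the \emph{one-sided} condition
\begin{equation}\label{one}
D(t,u,v)\le\big(C+\eta(v)\big)|u-v|^2 .
\end{equation}
Their proof is Minty's argument with an exponential weight, and it needs no compactness. The \emph{two-sided}, or fully local, condition
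\begin{equation}\label{two}
D(t,u,v)\le\big(C+\rho(u)+\eta(v)\big)|u-v|^2
\end{equation}
has been handled differently. For zero or additive noise it was treated in \cite{Liu,LR13} by pseudo-monotone operators. Multiplicative noise remained open until R\"ockner, Shang and Zhang \cite{RSZ} combined pseudo-monotonicity with stochastic compactness. These works assume that $\V\subset\HH$ is compact, as does the recent mean-field theory \cite{HLY}; see \cite{Ham} for models in which this assumption fails. The critical variational setting of Agresti and Veraar \cite{AV} avoids compactness, but it works with Hilbert triples and local Lipschitz conditions.

Hong, Li and Liu \cite{HLL} extended the method of \cite{RSZ} to drifts satisfying \eqref{gc}, with a noise strong enough to prevent blow-up. Related non-explosion results are in \cite{BMX,TW}. We reprove their main result \cite[Theorem 1.1]{HLL} in the following stronger form. Precise statements are in Theorems \ref{th1} and \ref{th2}.

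\begin{theorem}\label{thA}
Assume $(\mathbf A_1)$--$(\mathbf A_5)$ of Subsection \ref{sec21}. The embedding $\V\subset\HH$ need not be compact.
\begin{enumerate}[(i)]
\item For each $x\in\HH$, Eq.~\eqref{spde} has a unique strong solution, and
$$\sup_{t\le T}\E|X_t|^{2-\eta_0}+\E\int_0^T\|X_t\|^{\alpha-\eta_0}dt<\infty .$$
\item The solution is continuous in probability with respect to $x$, and the transition operators have the Feller property.
\end{enumerate}
\end{theorem}

\subsection{Finite-time extinction}
Extinction for stochastic fast diffusion and related equations was studied in \cite{BDR,Gess,RW}, among other works. The second result of Hong, Li and Liu \cite[Theorem 1.2]{HLL} gives almost sure extinction for a class of equations with nonlinear noise. It too holds without compactness (Theorem \ref{th3}).

\begin{theorem}\label{thB}
If $(\mathbf A_3^*)$ and $(\mathbf A_5^*)$ of Subsection \ref{sec22} hold as well, then the solution reaches $0$ at a time $\tau_e$ with $\E\tau_e\le c_0|x|^{2-\alpha}$, and stays there.
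\end{theorem}

\subsection{Proof strategy}
The term $\rho(u)$ in \eqref{two} obstructs Minty's argument, because it makes the weight depend on the Galerkin approximation. Our observation is that \emph{on balls of $\HH$ this term can be removed}. If $\|u\|$ is at most a fixed multiple of $1+\|v\|$, then $\rho(u)$ is bounded by a multiple of $(1+\|v\|)^\alpha$. If $\|u\|$ is larger, the coercive term $-\delta\|u\|^\alpha$ dominates all other terms in $D(t,u,v)$, and so $D(t,u,v)\le0$. Hence \eqref{two} implies \eqref{one} on each ball (Lemma \ref{key}).

To use this, we modify the coefficients outside a ball so that a slightly larger ball is invariant (Lemma \ref{cut}). The Galerkin approximations are then bounded in $\HH$ by a constant. The lack of second moments, which is the main technical difficulty in \cite{HLL}, therefore does not arise, and weak limits and Minty's argument solve the modified equation. A Lyapunov estimate removes the cut-off. One stability estimate gives uniqueness and the Feller and Markov properties.

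Several ingredients are borrowed. The weighted Minty argument in Subsection \ref{sec43} and the weight in Lemma \ref{stab} are those of \cite{LR10}, which builds on \cite{KR,MS}. Both Lyapunov functions come from \cite{HLL}. Gluing solutions of cut-off equations is standard. Playing coercivity against growth is also the first step of the pseudo-monotonicity arguments in \cite{RSZ,HLL}, where it serves to extract weakly convergent subsequences. What appears to be new is its use to pass from \eqref{two} to \eqref{one}, together with a cut-off that preserves the joint condition on $\A$ and $\B$.

Beyond standard functional analysis and stochastic calculus, we quote two classical results: the solvability of finite-dimensional monotone SDEs, and It\^o's formula for $|X|^2$.

\subsection{Structure of the paper}
Section \ref{sec2} contains the assumptions and results, and Section \ref{sec3} an example with a non-compact embedding. The proofs are in Section \ref{sec4}. The two quoted results are stated in the Appendix.

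\section{Main results}\label{sec2}

\subsection{Well-posedness and Feller property}\label{sec21}
Fix $\alpha>1$ and put $\alpha'=\alpha/(\alpha-1)$.

\begin{definition}\label{def}
An \emph{It\^o process} is an adapted process $X$ with paths in $C([0,T];\HH)\cap L^\alpha(0,T;\V)$ such that, almost surely,
\begin{equation}\label{itoproc}
X_t=X_0+\int_0^tF_s\,ds+\int_0^tG_s\,dW_s\quad\text{in }\V^*,\qquad t\in[0,T],
\end{equation}
where $F$ and $G$ are progressively measurable with paths in $L^{\alpha'}(0,T;\V^*)$ and $L^2(0,T;L_2(U,\HH))$. It \emph{solves the equation up to} a stopping time $\tau\le T$ if $F_t=\A(t,X_t)$ and $G_t=\B(t,X_t)$ for $dt\otimes\PP$-a.e.\ $(t,\omega)$ with $t<\tau$. If $\tau=T$, it is a \emph{strong solution}.
\end{definition}

As usual, in expressions that require $X_t\in\V$ we replace $X_t$ by $0$ on the $dt\otimes\PP$-null set where $X_t\notin\V$.

We assume that there are constants $\beta\ge2$ and $C,\delta>0$ and a continuous non-decreasing function $g:[0,\infty)\to[0,\infty)$ such that the following hold for a.e.\ $t\in[0,T]$ and all $u,v,y\in\V$.
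\begin{enumerate}
\item[$(\mathbf A_1)$] (Hemicontinuity) The function $\lambda\mapsto\la\A(t,u+\lambda v),y\ra$ is continuous.
\item[$(\mathbf A_2)$] (Local monotonicity) Inequality \eqref{two} holds with measurable $\rho,\eta\ge0$ such that
$$\rho(u)+\eta(u)\le C(1+\|u\|^\alpha)(1+|u|^\beta).$$
\item[$(\mathbf A_3)$] (Generalized coercivity) Inequality \eqref{gc} holds.
\item[$(\mathbf A_4)$] (Growth) $\|\A(t,u)\|_*^{\alpha'}\le C(1+\|u\|^\alpha)(1+|u|^\beta)$.
\item[$(\mathbf A_5)$] (Noise) $\|\B(t,u)\|_2^2\le C(1+|u|^\beta)$ and, for a constant $\eta_0\in(1,\min\{2,\alpha\})$,
$$g(|u|^2)+\|\B(t,u)\|_2^2\le C(1+|u|^2)+\eta_0\frac{\|\B(t,u)^*u\|_U^2}{1+|u|^2}.$$
\end{enumerate}

\begin{theorem}\label{th1}
Assume $(\mathbf A_1)$--$(\mathbf A_5)$. On every stochastic basis carrying $W$, and for every $x\in\HH$, Eq.~\eqref{spde} has a unique strong solution $X=X(x)$. In particular, $\sup_{t\le T}|X_t|$ and $\int_0^T\|X_t\|^\alpha dt$ are almost surely finite. Moreover,
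\begin{equation}\label{moment}
\sup_{t\le T}\E|X_t|^{2-\eta_0}+\E\int_0^T\|X_t\|^{\alpha-\eta_0}dt\le C_T\big(1+|x|^{2-\eta_0}\big).
\end{equation}
\end{theorem}

For bounded Borel $\varphi:\HH\to\mathbb R$, set $\mathcal T_t\varphi(x):=\E\varphi(X_t(x))$.

\begin{theorem}\label{th2}
Assume $(\mathbf A_1)$--$(\mathbf A_5)$. If $x_n\to x$ in $\HH$, then
$$\sup_{t\le T}|X_t(x_n)-X_t(x)|\to0\quad\text{in probability},$$
and $\mathcal T_t$ maps $C_b(\HH)$ into itself. If $\A$ and $\B$ do not depend on $t$, then $X$ is a time-homogeneous Markov process with Feller transition semigroup $(\mathcal T_t)_{t\ge0}$.
\end{theorem}

\begin{remark}
Three assumptions of \cite[Section 2]{HLL} are absent here: compactness of $\V\subset\HH$, continuity of $\B(t,\cdot)$ for the norm of $\HH$, and, in Theorem \ref{th2}, a separate local Lipschitz condition on $\B$.
\end{remark}

\begin{remark}
The requirement $X\in L^\alpha(0,T;\V)$ is the usual one in the variational approach. It is not listed in the definition of a solution in \cite{HLL}, but the uniqueness proof there uses it through its stopping times. Uniqueness is thus proved here in the same class.
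\end{remark}

\begin{remark}
If $g$ is linear and $\|\B(t,u)\|_2^2\le C(1+|u|^2)$, then $(\mathbf A_5)$ holds. So Theorem \ref{th1} also removes compactness from the strong well-posedness theorem of \cite[Part I]{RSZ}, when the bounds there are uniform in time. We do not treat the other results of \cite{RSZ}, on weak solutions and on gradient-dependent noise.
\end{remark}

\subsection{Finite-time extinction}\label{sec22}
Now let the coefficients be defined for all $t\ge0$ and satisfy $(\mathbf A_1)$--$(\mathbf A_5)$ on each bounded interval, with a fixed $\alpha\in(1,2)$. By uniqueness, $X$ is defined on $[0,\infty)$. Assume also, for a.e.\ $t\ge0$ and all $u\in\V$:
\begin{enumerate}
\item[$(\mathbf A_3^*)$] $g(0)=0$ and $2\la\A(t,u),u\ra+\delta\|u\|^\alpha\le g(|u|^2)$.
\item[$(\mathbf A_5^*)$] $\B(t,0)=0$ and $\big(g(|u|^2)+\|\B(t,u)\|_2^2\big)|u|^2\le\alpha\|\B(t,u)^*u\|_U^2$.
\end{enumerate}

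\begin{theorem}\label{th3}
Under these assumptions let $\tau_e:=\inf\{t\ge0:X_t=0\}$. Almost surely, $X_t=0$ for all $t\ge\tau_e$. Moreover, for every $T>0$,
$$\E\tau_e\le c_0|x|^{2-\alpha},\qquad \PP(\tau_e>T)\le\frac{c_0|x|^{2-\alpha}}{T},\qquad\text{where } c_0=\frac{2\kappa^\alpha}{(2-\alpha)\delta}.$$
\end{theorem}

\section{Examples/Applications}\label{sec3}

Every equation satisfying the hypotheses of \cite{HLL} is covered by the theorems above. To illustrate the non-compact case, we take the Navier--Stokes equations with the nonlocal noise of \cite[Section 3]{HLL} and pose them on all of $\mathbb R^3$.

Let $\V$, $\HH$, $\V^*$ be the spaces of divergence-free fields in $H^2(\mathbb R^3)$, $H^1(\mathbb R^3)$, $L^2(\mathbb R^3)$, with $\la f,v\ra=(f,(1-\Delta)v)_{L^2}$ and $\|u\|=\|(1-\Delta)u\|_{L^2}$. Let $U=\mathbb R$, let $\Pi$ be the Leray projection, and put
$$\A(u)=\Delta u-\Pi(u\cdot\nabla u),\qquad \B(u)=b|u|^2u .$$
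We have $\la\Delta u,u\ra=|u|^2-\|u\|^2$ and
$$\|u\cdot\nabla v\|_{L^2}\le\|u\|_{L^6}\|\nabla v\|_{L^3}\le C|u|\,|v|^{1/2}\|v\|^{1/2}.$$
By Young's inequality there is a constant $C_0$, independent of $b$, such that
\begin{gather*}
2\la\A(u),u\ra+\|u\|^2\le C_0|u|^6+C,\qquad \|\A(u)\|_*\le C(1+|u|)\|u\|,\\
D(u,v)\le C\big(1+|u|^4+|v|^4+\|v\|^2\big)|u-v|^2 .
\end{gather*}
Thus $(\mathbf A_1)$--$(\mathbf A_4)$ hold with $\alpha=2$, $\beta=6$ and $g(r)=C_0r^3$. Let $b^2>C_0$ and $1+C_0/b^2<\eta_0<2$. Then $(C_0+b^2)r^3-\eta_0b^2r^4/(1+r)$ is bounded above on $[0,\infty)$, which gives $(\mathbf A_5)$. So the equation is globally well-posed and Feller in $\HH$.

\section{Proof of main results}\label{sec4}

After changing the coefficients on a null set of times, we may assume that the hypotheses hold for every $t$. We usually omit $t$ from $\A$, $\B$ and $D$. The letter $C$ is the constant in the hypotheses, while $C'$ may change from line to line. We write
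$$[u]:=1+\|u\| .$$

\subsection{One-sided monotonicity}
Call a measurable pair $(\A,\B)$ \emph{admissible} if it satisfies $(\mathbf A_1)$ and there are $\theta>0$ and constants $c_R$, $R>0$, such that for all $t$ and all $u,v\in\V$ with $|u|,|v|\le R$,
\begin{gather}
D(u,v)\le c_R\big([u]^\alpha+[v]^\alpha\big)|u-v|^2,\label{a1}\\
2\la\A(u),u\ra\le c_R-\theta[u]^\alpha,\qquad \|\A(u)\|_*\le c_R[u]^{\alpha-1},\qquad\|\B(u)\|_2^2\le c_R.\label{a2}
\end{gather}
A pair satisfying $(\mathbf A_1)$--$(\mathbf A_5)$ is admissible, with $\theta=2^{-\alpha}\delta$.

\begin{lemma}\label{key}
Let $(\A,\B)$ be admissible. For every $R>0$ there is $K_R>0$ such that
$$D(u,v)\le K_R[v]^\alpha|u-v|^2\qquad\text{for all }t\text{ and all } u,v\in\V\text{ with }|u|,|v|\le R.$$
\end{lemma}

\begin{proof}
Put $c=c_R$ and choose $\eps>0$ with $c(6\eps^\alpha+2\eps+2\eps^{\alpha-1})\le\theta$. If $\eps[u]\le[v]$, then \eqref{a1} gives the claim with $K_R=c(1+\eps^{-\alpha})$. Otherwise $1\le[v]\le\eps[u]$. Expanding $D$ and using \eqref{a2}, we get
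\begin{align*}
D(u,v)&\le-\theta[u]^\alpha+6c+2c[u]^{\alpha-1}[v]+2c[v]^{\alpha-1}[u]\\
&\le\big(-\theta+6c\eps^\alpha+2c\eps+2c\eps^{\alpha-1}\big)[u]^\alpha\le0.\qedhere
\end{align*}
\end{proof}

\subsection{Cut-off of the coefficients}
Assume $(\mathbf A_1)$--$(\mathbf A_5)$. For $M\ge1$ let $\sigma(r)=\min\{1,(r-M)^+\}$ and $\psi(r)=\sigma(r)(g(r^2)+C)$, and define
$$\A_M(u):=\A(u)-\psi(|u|)\,u,\qquad \B_M(u):=\big(1-\sigma(|u|)^2\big)\B(u).$$

\begin{lemma}\label{cut}
The pair $(\A_M,\B_M)$ is admissible and equals $(\A,\B)$ for $|u|\le M$. For $|u|\ge M+1$ we have $\B_M(u)=0$ and $\la\A_M(u),u\ra\le0$.
\end{lemma}

\begin{proof}
For $|u|\ge M+1$, $(\mathbf A_3)$ gives $2\la\A_M(u),u\ra\le(g(|u|^2)+C)(1-2|u|^2)\le0$. As $\psi$ is continuous and non-negative, all other claims are immediate except \eqref{a1}.

The added drift has the right sign. Indeed $\psi$ is non-decreasing, so by Cauchy--Schwarz
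$$\big(\psi(|u|)u-\psi(|v|)v,\,u-v\big)\ge\big(\psi(|u|)|u|-\psi(|v|)|v|\big)\big(|u|-|v|\big)\ge0 .$$
For the noise it suffices to show that, for $|u|,|v|\le R$,
\begin{equation}\label{noise}
\|\B_M(u)-\B_M(v)\|_2^2\le\|\B(u)-\B(v)\|_2^2+4c_R|u-v|^2 .
\end{equation}
Let $p=\sigma(|u|)$ and $q=\sigma(|v|)$. By symmetry we may assume $p\le q$, and the case $q=0$ is trivial. Then
$$\B_M(u)-\B_M(v)=(1-q^2)\big(\B(u)-\B(v)\big)+q^2\cdot\frac{q^2-p^2}{q^2}\,\B(u)$$
is a convex combination. By convexity, its squared norm is at most
$$\|\B(u)-\B(v)\|_2^2+\frac{(q^2-p^2)^2}{q^2}\,c_R .$$
Since $(q^2-p^2)/q\le2(q-p)\le2|u-v|$, this proves \eqref{noise}.
\end{proof}

\subsection{Passage to the limit}\label{sec43}

\begin{lemma}\label{minty}
Let $(\A,\B)$ be admissible. Suppose that, for some $R>0$, we have $\B(u)=0$ and $\la\A(u),u\ra\le0$ whenever $|u|\ge R$. Then \eqref{spde} has a strong solution for every $x$ with $|x|\le R$.
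\end{lemma}

\begin{proof}
For a Banach space $E$, let $\mathbb L^p(E)$ be the space of progressively measurable elements of $L^p([0,T]\times\Omega;E)$.

\smallskip
\noindent\textbf{Step 1. Galerkin approximation.}
Since $\V$ is reflexive, $\HH$ is dense in $\V^*$, so $\V^*$ and $\V$ are separable. Choose an orthonormal basis $(e_i)$ of $\HH$ whose span is a dense subspace of $\V$. Let $\HH_n=\operatorname{span}\{e_1,\dots,e_n\}$ and $P_nf=\sum_{i\le n}\la f,e_i\ra e_i$. Let $\Pi_n$ project $U$ onto the first $n$ vectors of an orthonormal basis. Consider in $\HH_n$ the equation
\begin{equation}\label{gal}
dX^n_t=P_n\A(X^n_t)\,dt+P_n\B(X^n_t)\Pi_n\,dW_t,\qquad X^n_0=P_nx .
\end{equation}

Its coefficients are continuous in the space variable. To see this, let $u_j\to u$ in $\HH_n$. By \eqref{a1} and \eqref{a2},
$$\|\B(u_j)-\B(u)\|_2^2\le C'\big(|u_j-u|^2+\|u_j-u\|\big)\to0 .$$
Let $f$ be a cluster point of the bounded sequence $P_n\A(u_j)$, and let $v\in\HH_n$ and $0<\lambda\le1$. Applying \eqref{a1} to $u_j$ and $u-\lambda v$ and passing to the limit gives $\la f-\A(u-\lambda v),v\ra\le C'\lambda$. By $(\mathbf A_1)$, $\la f-\A(u),v\ra\le0$ for all $v\in\HH_n$, so $f=P_n\A(u)$.

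The coefficients are locally monotone by \eqref{a1}, and $2\la\A(u),u\ra+\|\B(u)\|_2^2\le2c_R$ for all $u$. So Lemma \ref{sde} provides a solution $X^n$ of \eqref{gal}.

Apply It\^o's formula to $h(|X^n_t|^2)$ with $h(r)=((r-R^2)^+)^3$. Where $|X^n_t|\le R$, both $h'$ and $h''$ vanish. Elsewhere the noise vanishes and the drift is non-positive. Hence $h(|X^n_t|^2)\le h(|P_nx|^2)=0$. This, and It\^o's formula for $|X^n_t|^2$ with \eqref{a2}, give
\begin{equation}\label{bounds}
\sup_{t\le T}|X^n_t|\le R\quad\text{a.s.},\qquad \theta\,\E\int_0^T[X^n_t]^\alpha dt\le R^2+2c_RT .
\end{equation}

\smallskip
\noindent\textbf{Step 2. Weak limits.}
By \eqref{bounds}, \eqref{a2} and reflexivity, along a subsequence,
$$X^n\rightharpoonup\bar X\text{ in }\mathbb L^\alpha(\V),\qquad \A(X^n)\rightharpoonup F\text{ in }\mathbb L^{\alpha'}(\V^*),\qquad \B(X^n)\rightharpoonup G\text{ in }\mathbb L^2(L_2(U,\HH)).$$
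Also $P_n\B(X^n)\Pi_n\rightharpoonup G$, because $P_nb\Pi_n\to b$ for each $b\in L_2(U,\HH)$. The bound $|X^n|\le R$ passes to $\bar X$ by convexity. Approximating $\zeta$ by bounded processes, we therefore have
\begin{equation}\label{weakstar}
\E\int_0^T(X^n_t-\bar X_t,\zeta_t)\,dt\to0\qquad\text{for all }\zeta\in\mathbb L^1(\HH).
\end{equation}

Define $X_t:=x+\int_0^tF_s\,ds+\int_0^tG_s\,dW_s$. Bounded linear maps preserve weak convergence, so \eqref{gal} gives $(X^n_t,e_i)\rightharpoonup\la X_t,e_i\ra$ in $L^1(\Omega)$ for all $t$ and $i$. These variables are bounded by $R$. Integrating in $t$ against bounded processes and comparing with \eqref{weakstar}, we find $X=\bar X$ a.e. By Lemma \ref{ito}, $X$ is an It\^o process. It satisfies $\sup_t|X_t|\le R$, and $X^n_T\rightharpoonup X_T$ in $L^2(\Omega;\HH)$.

\smallskip
\noindent\textbf{Step 3. Identification of $F$ and $G$.}
With $K_{R+1}$ from Lemma \ref{key}, put
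$$k_t=K_{R+1}(2+\|X_t\|)^\alpha,\qquad w_t=\exp\Big(-\int_0^tk_s\,ds\Big)\in(0,1].$$
Note that $k\in\mathbb L^1(\mathbb R)$, and that $k$ does not depend on $n$. For $Y\in\mathbb L^\alpha(\V)\cap\mathbb L^\infty(\HH)$, $f\in\mathbb L^{\alpha'}(\V^*)$ and $b\in\mathbb L^2(L_2(U,\HH))$, define the quadratic form
$$\Q(Y,f,b):=\E\int_0^Tw_t\Big(2\la f_t,Y_t\ra+\|b_t\|_2^2-k_t|Y_t|^2\Big)dt .$$
Write $z=(X,F,G)$, $z_Y=(Y,\A(Y),\B(Y))$ and $z_n=z_{X^n}$. Apply It\^o's formula to $w_t|X_t|^2$ and $w_t|X^n_t|^2$. The stochastic integrals are martingales, since $w|X|$ and $w|X^n|$ are bounded. As projections do not increase norms, we obtain
$$\Q(z)=\E\,w_T|X_T|^2-|x|^2,\qquad \Q(z_n)\ge\E\,w_T|X^n_T|^2-|x|^2 .$$
By weak lower semicontinuity, $\Q(z)\le\liminf_n\Q(z_n)$.

Let $Y$ be progressively measurable with $\|Y-X\|\le1$ and $|Y-X|\le1$. The expression $\Q(z_n-z_Y)-\Q(z_n)$ is affine in $z_n$. By Step 2, with $\zeta=wkY$ in \eqref{weakstar}, it converges to $\Q(z-z_Y)-\Q(z)$. Moreover $K_{R+1}[Y]^\alpha\le k$, so Lemma \ref{key} gives $\Q(z_n-z_Y)\le0$. Therefore
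\begin{equation}\label{vi}
\Q(z-z_Y)\le\liminf_{n\to\infty}\Q(z_n-z_Y)\le0 .
\end{equation}

The choice $Y=X$ in \eqref{vi} shows that $G=\B(X)$ a.e. Next take $Y=X-\lambda\xi e_i$, where $\xi=\operatorname{sgn}\la F-\A(X),e_i\ra$ and $\lambda>0$ is small. Dropping the noise term in \eqref{vi} and dividing by $\lambda$, we get
$$2\,\E\int_0^Tw_t\xi_t\la F_t-\A(X_t-\lambda\xi_te_i),e_i\ra\,dt\le\lambda\,\E\int_0^Tw_tk_t\,dt\le\lambda .$$
Let $\lambda\downarrow0$. By $(\mathbf A_1)$, \eqref{a2} and dominated convergence, $\E\int_0^Tw_t|\la F_t-\A(X_t),e_i\ra|\,dt=0$ for every $i$. Hence $F=\A(X)$ a.e.
\end{proof}

\subsection{Energy and stability estimates}
From now on $(\A,\B)$ is the original pair, satisfying $(\mathbf A_1)$--$(\mathbf A_5)$. Put $\gamma=1-\eta_0/2$.

\begin{lemma}\label{lyap}
If $X$ solves the equation up to $\tau\le T$ and $X_0=x$, then
$$\E(1+|X_\tau|^2)^\gamma+\E\int_0^\tau\|X_t\|^{\alpha-\eta_0}dt\le C_T(1+|x|^2)^\gamma,$$
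where $C_T$ does not depend on $x$, $X$ or $\tau$.
\end{lemma}

\begin{proof}
Let $N=1+|X|^2$. By Lemma \ref{ito} and the real-valued It\^o formula, the drift of $N^\gamma$ before $\tau$ is
$$\gamma N^{\gamma-1}\Big(2\la\A(X),X\ra+\|\B(X)\|_2^2-\eta_0\frac{\|\B(X)^*X\|_U^2}{N}\Big)\le2CN^\gamma-\gamma\delta N^{-\eta_0/2}\|X\|^\alpha,$$
where we used $(\mathbf A_3)$ and $(\mathbf A_5)$. Multiplying by $e^{-2Ct}$, localizing and applying Fatou's lemma, we obtain
$$\E N_\tau^\gamma+\gamma\delta\,\E\int_0^\tau N_t^{-\eta_0/2}\|X_t\|^\alpha dt\le e^{2CT}(1+|x|^2)^\gamma .$$
If $\|X\|\ge1$, then $N\le(1+\kappa^2)\|X\|^2$. Since $\alpha>\eta_0$, it follows that $\|X\|^{\alpha-\eta_0}\le1+C'N^{-\eta_0/2}\|X\|^\alpha$ in all cases, which finishes the proof.
\end{proof}

\begin{lemma}\label{stab}
Let $X$ and $Y$ solve the equation up to $\tau$, with $|X_t|,|Y_t|\le R$ for $t<\tau$. Put $w_t=\exp(-K_R\int_0^t[Y_s]^\alpha ds)$. Then for all $a>0$,
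\begin{equation}\label{stab1}
\PP\Big(\sup_{t\le\tau}w_t|X_t-Y_t|^2\ge a\Big)\le a^{-1}\,\E|X_0-Y_0|^2 .
\end{equation}
Consequently, any two strong solutions $X,Y$ satisfy, for all $R>1$ and $\eps\in(0,1)$,
\begin{equation}\label{stab2}
\PP\Big(\sup_{t\le T}|X_t-Y_t|>\eps\Big)\le\PP(\Omega_R^c)+\eps^{-2}e^{RK_R}\,\E|X_0-Y_0|^2,
\end{equation}
where $\Omega_R=\{\sup_{t\le T}|Y_t|+\int_0^T[Y_t]^\alpha dt\le R-1\}$.
\end{lemma}

\begin{proof}
We may assume $\E|X_0-Y_0|^2<\infty$. By Lemmas \ref{ito} and \ref{key},
$$w_{t\wedge\tau}|X_{t\wedge\tau}-Y_{t\wedge\tau}|^2\le|X_0-Y_0|^2+m_t$$
for a continuous local martingale $m$ with $m_0=0$. The right-hand side is non-negative, hence a supermartingale. Its maximal inequality gives \eqref{stab1}.

For strong solutions take $\tau=\inf\{t:|X_t|\vee|Y_t|\ge R\}\wedge T$. On $\Omega_R$ we have $w\ge e^{-RK_R}$, and either $\tau=T$ or $|X_\tau-Y_\tau|\ge1$. So on $\Omega_R$ the event in \eqref{stab2} implies $\sup_{t\le\tau}w_t|X_t-Y_t|^2\ge\eps^2e^{-RK_R}$, and \eqref{stab1} applies.
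\end{proof}

\subsection{Proof of existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{th1}]
Uniqueness follows from \eqref{stab2}, since $\PP(\Omega_R^c)\to0$ as $R\to\infty$.

For each integer $M>|x|$, Lemmas \ref{cut} and \ref{minty} give a strong solution $X^M$ of the equation with coefficients $(\A_M,\B_M)$ and initial value $x$. It solves the original equation up to
$$\tau_M:=\inf\{t:|X^M_t|\ge M\}\wedge T .$$
By \eqref{stab1}, $X^M=X^{M+1}$ on $[0,\tau_M\wedge\tau_{M+1}]$, and this forces $\tau_M\le\tau_{M+1}$. By Lemma \ref{lyap},
$$\PP(\tau_M<T)\le C_T(1+|x|^2)^\gamma(1+M^2)^{-\gamma}\to0 .$$
So, almost surely, $\tau_M=T$ for all large $M$. The process defined by $X:=X^M$ on $[0,\tau_M]$ is therefore a strong solution. Lemma \ref{lyap} with $\tau=t$ gives \eqref{moment}.
\end{proof}

\subsection{Proof of Feller property}

\begin{proof}[Proof of Theorem \ref{th2}]
Apply \eqref{stab2} to $X(x_n)$ and $Y=X(x)$, and let $n\to\infty$ and then $R\to\infty$. This gives the convergence in probability. By bounded convergence, $\mathcal T_tC_b(\HH)\subset C_b(\HH)$.

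Now let the coefficients be independent of time. Regard $W$ as a sequence of independent Brownian motions, and let $\Phi_y$ be the solution starting at $y$ on their canonical space, with the augmented natural filtration. For any cylindrical Wiener process $W'$ on any basis, $\Phi_y(W')$ is a solution driven by $W'$, because the stochastic integrals are limits in probability of the same elementary sums. By uniqueness, $X(y)=\Phi_y(W)$.

Fix $s\ge0$. The process $W'_t=W_{s+t}-W_s$ is a cylindrical Wiener process for $(\F_{s+t})_{t\ge0}$ and is independent of $\F_s$. Choose $\F_s$-measurable, countably valued $\xi_j$ with $|\xi_j-X_s|\le1/j$. Then
$$Y^j:=\sum_y\mathbf 1_{\{\xi_j=y\}}\Phi_y(W')\qquad\text{and}\qquad X_{s+\cdot}$$
are strong solutions driven by $W'$, with initial values $\xi_j$ and $X_s$. By \eqref{stab2}, $Y^j_t\to X_{s+t}$ in probability. Hence, for $\varphi\in C_b(\HH)$ and with limits in $L^1(\Omega)$,
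$$\E[\varphi(X_{s+t})\mid\F_s]=\lim_j\E[\varphi(Y^j_t)\mid\F_s]=\lim_j\mathcal T_t\varphi(\xi_j)=\mathcal T_t\varphi(X_s).$$
The monotone class theorem extends this to bounded Borel $\varphi$. This is the Markov property, and taking expectations gives $\mathcal T_{s+t}=\mathcal T_s\mathcal T_t$.
\end{proof}

\subsection{Proof of finite-time extinction}

\begin{proof}[Proof of Theorem \ref{th3}]
\textbf{Step 1. Zero is absorbing.}
Since $\|\B(u)^*u\|_U\le\|\B(u)\|_2|u|$ and $\alpha<2$, condition $(\mathbf A_5^*)$ implies $g(|u|^2)\le\|\B(u)\|_2^2$. Combining this with $(\mathbf A_3^*)$, and with \eqref{a1} for $v=0$, we get for $\|u\|\le1$
$$2\la\A(u),u\ra\le\|\B(u)\|_2^2\le C'|u|^2-2\la\A(u)-\A(0),u\ra .$$
Put $u=\lambda v$, divide by $\lambda$ and let $\lambda\downarrow0$. By $(\mathbf A_1)$, $\la\A(0),v\ra\le0$ for all $v\in\V$, so $\A(t,0)=0$. As $\B(t,0)=0$ too, the stopped process $X_{\cdot\wedge\tau_e}$ is a strong solution. By uniqueness it equals $X$.

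\smallskip
\noindent\textbf{Step 2. The extinction time.}
We may assume $x\ne0$. For $0<\eps<|x|$ let $\zeta_\eps=\inf\{t:|X_t|\le\eps\}$. By It\^o's formula, $(\mathbf A_3^*)$ and $(\mathbf A_5^*)$, the drift of $|X|^{2-\alpha}$ before $\zeta_\eps$ is
$$\frac{2-\alpha}{2|X|^{\alpha}}\Big(2\la\A(X),X\ra+\|\B(X)\|_2^2-\alpha\frac{\|\B(X)^*X\|_U^2}{|X|^2}\Big)\le-\frac{(2-\alpha)\delta}{2}\,\frac{\|X\|^\alpha}{|X|^\alpha}\le-\frac1{c_0}.$$
After localization, $\E(t\wedge\zeta_\eps)\le c_0|x|^{2-\alpha}$ for all $t$. By continuity of paths, $\zeta_\eps\uparrow\tau_e$ as $\eps\downarrow0$. Monotone convergence gives the bound on $\E\tau_e$, and Markov's inequality gives the tail bound.
\end{proof}

\section{Appendix}

The first result is a special case of Krylov's theorem on monotone SDEs \cite[Theorem 3.1.1]{LR15}.

\begin{lemma}\label{sde}
Let $b:[0,T]\times\mathbb R^n\to\mathbb R^n$ and $\Sigma:[0,T]\times\mathbb R^n\to\mathbb R^{n\times m}$ be measurable, bounded on bounded sets, and continuous in the second variable. Suppose that there are constants $L$ and $L_R$ such that, for all $t$, all $R$ and all $|u|,|v|\le R$,
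\begin{gather*}
2(b(t,u)-b(t,v),u-v)+\|\Sigma(t,u)-\Sigma(t,v)\|_2^2\le L_R|u-v|^2,\\
2(b(t,u),u)+\|\Sigma(t,u)\|_2^2\le L(1+|u|^2).
\end{gather*}
Then, for every $m$-dimensional Brownian motion $W$ and every initial point, the equation $dY_t=b(t,Y_t)\,dt+\Sigma(t,Y_t)\,dW_t$ has a unique continuous adapted solution on $[0,T]$.
\end{lemma}

The second is It\^o's formula for the square of the norm \cite{KR,GK}. The version with only pathwise integrability is the case of one Banach space and continuous integrators in \cite[Theorem 2.1]{GS}.

\begin{lemma}\label{ito}
Let $X_0\in L^2(\Omega,\F_0;\HH)$, let $F,G$ be as in Definition \ref{def}, and define the $\V^*$-valued process $X$ by \eqref{itoproc}. Suppose that $X$ agrees $dt\otimes\PP$-a.e.\ with a progressively measurable process whose paths lie in $L^\alpha(0,T;\V)$. Then, almost surely, $X\in C([0,T];\HH)$ and
$$|X_t|^2=|X_0|^2+\int_0^t\big(2\la F_s,X_s\ra+\|G_s\|_2^2\big)ds+2\int_0^t(X_s,G_s\,dW_s),\qquad t\in[0,T].$$
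\end{lemma}

\end{document}
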